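\documentclass[11pt,letterpaper,onecolumn]{IEEEtran}
\usepackage{amsmath,amssymb,amsthm,cite}
\allowdisplaybreaks

\newtheorem{theorem}{Theorem}
\newtheorem{lemma}[theorem]{Lemma}
\newtheorem{definition}{Definition}

\DeclareMathOperator{\tr}{tr}
\DeclareMathOperator{\rank}{rank}
\newcommand{\E}{\mathsf{E}}
\newcommand{\Prob}{\mathsf{P}}
\newcommand{\R}{\mathbb{R}}
\newcommand{\one}{\mathbf{1}}
\newcommand{\bV}{\mathbf{V}}
\newcommand{\bZ}{\mathbf{Z}}
\newcommand{\bt}{\mathbf{t}}
\newcommand{\be}{\mathbf{e}}
\newcommand{\cM}{\mathcal{M}}
\newcommand{\cR}{\mathcal{R}}
\newcommand{\cD}{\mathcal{D}}
\newcommand{\cU}{\mathcal{U}}
\newcommand{\ip}[2]{\langle #1|#2\rangle}
\newcommand{\eps}{\epsilon}

\title{On the Dispersion of Assisted Entanglement Distillation}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{document}
\maketitle

\begin{abstract}
Two parties and any number of helpers share $n$ copies of a pure state. By local operations and classical communication, they wish to leave as many ebits as possible between the two parties. The optimal rate is known to be the minimum entropy across a cut. We determine the second-order term at a fixed error, for every finite-dimensional pure state. It is a quantile of the minimum of jointly Gaussian variables, one for each minimum cut, whose covariances form a matrix that we call the cut dispersion matrix. The answer is classical although the observables attached to different cuts need not commute. It is attained by a protocol in which nobody's measurement depends on anybody else's outcome. If there are at most two minimum cuts, as is always the case with one helper, the expansion is accurate to $O(\log n)$ ebits. The proofs rest on a one-shot theorem which identifies the distillable amount with a jointly smoothed min-cut entropy, and on a central limit theorem for the Schur--Weyl observables of the minimum cuts.
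\end{abstract}

\section{Introduction}
A basic task in a quantum network is to turn entanglement spread over many nodes into entanglement between two of them. Let Alice ($A$), Bob ($B$) and $m$ helpers ($C_1,\dots,C_m$) share a pure state $\psi$. The {\em entanglement of assistance} \cite{DiV} measures how much entanglement the helpers can leave with Alice and Bob. Its asymptotic version was found by Smolin, Verstraete and Winter \cite{SVW} for one helper, and by Horodecki, Oppenheim and Winter \cite{HOW} in general. The optimal number of ebits per copy is
\begin{equation}\label{eq:first}
S_*=\min_{T\subseteq\{1,\dots,m\}}S(AC_T),
\end{equation}
the least entropy across a cut that separates Alice from Bob.

Formula \eqref{eq:first} describes a limit. With $n$ copies and a tolerated infidelity $\eps$, the quantity of interest is the largest dimension $M^*(n,\eps)$ of a maximally entangled state that can be produced. Without helpers it is known \cite{KH,DL} that
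\begin{equation}\label{eq:bip}
\log M^*(n,\eps)=nS(A)-\sqrt{nV}\,\mathrm{Q}^{-1}(\eps)+o(\sqrt n),
\end{equation}
where $V$ is the variance of $-\log\psi_A$ and $\mathrm Q$ is the standard Gaussian tail function. In this paper we find the counterpart of \eqref{eq:bip} for any number of helpers.

Two difficulties arise. First, several cuts may attain the minimum in \eqref{eq:first}. This happens for a chain of identical links, for the W states, and for many other symmetric states. The fluctuations across these cuts must then be treated jointly, but they are described by operators on overlapping systems, which need not commute. Second, the helpers' measurements must work for all $2^m$ cuts at once, and any constant factor lost in the error changes the coefficient of $\sqrt n$.

\subsection{Summary of Main Results}
\begin{enumerate}
\item For every pure state and every $\eps\in(0,1)$, we show (Theorem~\ref{thm:main}) that
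\begin{equation}\label{eq:intro}
\log M^*(n,\eps)=nS_*+\sqrt n\,b_\eps+o(\sqrt n).
\end{equation}
Here $b_\eps$ is the $\eps$-quantile of $\min_T Z_T$, where $T$ ranges over the minimum cuts and $(Z_T)$ is a centered Gaussian vector with an explicit covariance matrix $\bV$.

\item If there are at most two minimum cuts, the remainder in \eqref{eq:intro} is $O(\log n)$ (Theorem~\ref{thm:log}). This covers all tripartite states and, for any number of helpers, all states with a unique minimum cut.

\item Both results are derived from a one-shot theorem (Theorem~\ref{thm:oneshot}). It shows that the optimal fidelity is essentially the largest squared overlap of $\psi$ with a single vector whose Schmidt coefficients are small across every cut.
\end{enumerate}

\subsection{Related Work}
One-shot bounds for assisted distillation were given by Buscemi and Datta \cite{BD} for one helper and by Dutil and Hayden \cite{DH} for several. The latter work met the problem of smoothing overlapping marginals simultaneously; see also Drescher and Fawzi \cite{DF}. The closest result to ours is that of Colomer and Winter \cite{CW}. They bypass simultaneous smoothing by a telescoping decomposition of the random measurements, an idea found independently by Cheng, Gao and Berta \cite{CGB} for convex splitting. We use that decomposition, and the tensorization argument of \cite{CW}, in the direct part of Theorem~\ref{thm:oneshot}. By itself it bounds the error by a weighted sum of one error per cut, which does not give the coefficient of $\sqrt n$. We are not aware of an earlier determination of this coefficient in the presence of helpers.

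Competing minimum cuts also appear in random tensor networks. Cheng, Lancien, Penington, Walter and Witteveen \cite{CLPWW} analyze them for networks built from bipartite link states. We assume no such product structure.

In classical source coding, Tan and Kosut \cite{TK} treated several simultaneously tight constraints through a covariance matrix and the multidimensional Berry--Esseen theorem of Bentkus \cite{Ben}. We use that technique in the proof of Theorem~\ref{thm:log}, where the relevant observables commute. For the general case we borrow Schur--Weyl measurements from universal entanglement concentration \cite{MH}, and the approximation of perturbed product states by coherent states from the quantum central limit theorem \cite{GVV}.

\subsection{Paper Organization}
Section~\ref{sec:main} defines the problem, states the two expansions and works out examples. Section~\ref{sec:open} lists what remains open. Section~\ref{sec:proofs} contains the proofs, beginning with the one-shot theorem. Three auxiliary lemmas are proved in the appendices.

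\subsection{Notation}
Hilbert spaces are finite-dimensional, $\log$ is to base $2$, and $[m]=\{1,\dots,m\}$. For a vector $v$, not necessarily normalized, $v_X$ is the marginal of $|v\rangle\langle v|$ on the system $X$. Schatten norms are written $\|\cdot\|_p$. For a Hermitian operator $H$, $\one\{H\le r\}$ denotes the corresponding spectral projector. If $K$ acts on one copy of a system, $K^{(n)}$ is the sum of its actions on $n$ copies. A vector on $n$ copies is {\em symmetric} if it is invariant under permutations of the copies. We write $\Psi=\psi^{\otimes n}$ and $\Phi_M=M^{-1/2}\sum_{j=1}^M|jj\rangle$. Constants in $O(\cdot)$ may depend on $\psi$, $m$ and $\eps$.

\section{Dispersion of Assisted Distillation}\label{sec:main}

\subsection{Definitions}
Fix a unit vector $\psi$ on $ABC_1\cdots C_m$.

\begin{definition}
An {\em $(n,M)$-protocol} is a channel $\Lambda$, implemented by local operations and classical communication (LOCC) among all $m+2$ parties, that maps $n$ copies of their systems to two $M$-dimensional systems $A'$ and $B'$ held by Alice and Bob. Its {\em fidelity} is $\langle\Phi_M|\Lambda(|\Psi\rangle\langle\Psi|)|\Phi_M\rangle$. Let $F^*(n,M)$ be the supremum of the fidelities. Let $M^*(n,\eps)$ be the largest $M$ for which some protocol has fidelity at least $1-\eps$.
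\end{definition}

A {\em cut} is a set $T\subseteq[m]$. Its left side is $L_T=AC_T$ and its right side is $R_T=BC_{[m]\setminus T}$. The set of {\em minimum cuts} is
\[
\cM=\{T:\ S(\psi_{L_T})=S_*\}.
\]
We assume $S_*>0$. Otherwise $\psi$ is a product across some cut, and $M^*(n,\eps)\le1/(1-\eps)$.

Put $K_T=-\log\psi_{L_T}$ and $K'_T=-\log\psi_{R_T}$, each taken to be zero off the support. The Schmidt decomposition shows that
\begin{equation}\label{eq:swap}
K_T\psi=K_T'\psi .
\end{equation}

\begin{definition}
For $T\in\cM$ let $\xi_T=(K_T-S_*)\psi$. The {\em cut dispersion matrix} $\bV$ has entries
\begin{equation}
V_{T,T'}=\ip{\xi_T}{\xi_{T'}},\qquad T,T'\in\cM .
\end{equation}
\end{definition}

Each $\xi_T$ is orthogonal to $\psi$. As a Gram matrix, $\bV$ is positive semidefinite. Lemma~\ref{lem:cuts} below shows that it is real, so it is the covariance matrix of a Gaussian vector.

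\begin{definition}
Let $\bZ=(Z_T)_{T\in\cM}\sim\mathcal N(\mathbf 0,\bV)$ and $Z_{\min}=\min_{T\in\cM}Z_T$. Define
\begin{equation}
\Gamma(b)=\Prob(Z_{\min}\ge b),\qquad b_\eps=\max\{b:\ \Gamma(b)\ge1-\eps\}.
\end{equation}
\end{definition}

\subsection{Main Results and Interpretation}

\begin{theorem}[Dispersion of Assisted Distillation]\label{thm:main}
Let $b\in\R$, and let $(M_n)$ be a sequence of positive integers.
\begin{enumerate}
\item If $\log M_n\le nS_*+b\sqrt n$ for all large $n$, then $\liminf_n F^*(n,M_n)\ge\Prob(Z_{\min}>b)$.
\item If $\log M_n\ge nS_*+b\sqrt n$ for all large $n$, then $\limsup_n F^*(n,M_n)\le\Prob(Z_{\min}\ge b)$.
\end{enumerate}
Consequently, for every $\eps\in(0,1)$,
\begin{equation}\label{eq:main}
\log M^*(n,\eps)=nS_*+\sqrt n\,b_\eps+o(\sqrt n).
\end{equation}
\end{theorem}

\begin{theorem}[Logarithmic Remainder]\label{thm:log}
If $|\cM|\le2$, then for every $\eps\in(0,1)$,
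\begin{equation}
\log M^*(n,\eps)=nS_*+\sqrt n\,b_\eps+O(\log n).
\end{equation}
\end{theorem}

\subsubsection{Discussion of Theorem~\ref{thm:main}}
In the protocol that attains \eqref{eq:main}, Alice and the helpers each make one local measurement and report the outcome to Bob, who applies a local correction. These measurements depend only on the dimensions and on $M$. Only Bob's correction depends on $\psi$.

The converse uses a single property of LOCC: an input that is a product across some cut yields an output of fidelity at most $1/M$. Hence neither interaction nor any larger class of operations with this property improves the second-order term.

If $\cM=\{T\}$, then $b_\eps=-\sqrt{V_{T,T}}\,\mathrm Q^{-1}(\eps)$. In this case, up to $O(\log n)$ ebits, the parties do as well as if each side of the cut had merged into one laboratory.

\subsubsection{Comparison with the Single-Cut Bounds}
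Applying \eqref{eq:bip} to each minimum cut separately gives only
\[
b_\eps\le\min_{T\in\cM}\big(-\sqrt{V_{T,T}}\,\mathrm Q^{-1}(\eps)\big).
\]
The next two examples show that this bound is not tight.

Consider the W state of $N\ge3$ qubits, with $m=N-2$. The entropy of the cut $T$ is the binary entropy of $(|T|+1)/N$, so $\cM=\{\emptyset,[m]\}$. Up to an additive constant, $K_\emptyset$ is $\log(N-1)$ times the indicator that Alice's qubit is excited. The operator $K'_{[m]}$ is the same function of Bob's qubit. Therefore
\[
\bV=\frac{\log^2(N-1)}{N^2}\begin{bmatrix}N-1&-1\\-1&N-1\end{bmatrix}.
\]
If $\log M_n=nS_*+o(\sqrt n)$, Theorem~\ref{thm:main} gives
\[
F^*(n,M_n)\longrightarrow\frac14-\frac1{2\pi}\arcsin\frac1{N-1}.
\]
For three qubits the limit is $1/6$, whereas each cut alone would allow $1/2$.

Next consider a chain of $\ell$ identical entangled pure links, each with entropy variance $V>0$. There are $\ell$ minimum cuts, and the $Z_T$ are independent. Hence
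\[
b_\eps=\sqrt V\,\mathrm Q^{-1}\big((1-\eps)^{1/\ell}\big).
\]
At fixed $\eps$, the coefficient of the $\sqrt n$ loss grows like $\sqrt{2V\ln\ell}$, although the rate does not depend on $\ell$.

\subsubsection{Singular Dispersion Matrices}
Both theorems allow $\bV$ to be singular, and singularity is forced when there are many minimum cuts. By Lemma~\ref{lem:cuts}, $\cM$ is closed under unions and intersections, and
\[
\xi_T+\xi_{T'}=\xi_{T\cap T'}+\xi_{T\cup T'} .
\]
Let $T_0\subset\dots\subset T_s$ be a maximal chain in $\cM$, and let $T\in\cM$. The set $(T\cap T_j)\cup T_{j-1}$ is either $T_{j-1}$ or $T_j$. So $\xi_{T\cap T_j}-\xi_{T\cap T_{j-1}}$ is either $0$ or $\xi_{T_j}-\xi_{T_{j-1}}$. Summing over $j$ expresses $\xi_T$ through the chain. Thus $\rank\bV\le m+1$, even though $\cM$ can have $2^m$ elements.

\section{Discussion and Open Problems}\label{sec:open}
We have found the second-order term of assisted distillation for all pure states. The cuts enter through one Gaussian vector because strong subadditivity is saturated among minimum cuts. This makes the fluctuations at one minimum cut look, from any other, like a local unitary.

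With three or more minimum cuts we have only shown that the remainder is $o(\sqrt n)$. For two nested cuts, \eqref{eq:swap} moves the two observables onto disjoint systems. For three, the middle observable overlaps one of its neighbors on whichever side it is placed. Whether the remainder is always $O(\log n)$ is left open.

It would also be of interest to find the dispersion of the environment-assisted quantum capacity of \cite{SVW}. There the input state is optimized and may be entangled across channel uses, whereas our central limit theorem is for a fixed product state.

\section{Proofs of the Dispersion Results}\label{sec:proofs}

\subsection{A Preliminary Result}
For a vector $v$ and a cut $T$, let
\[
\mu_T(v)=\|v_{L_T}\|_\infty=\|v_{R_T}\|_\infty=\max|\ip{u\otimes w}{v}|^2,
\]
where the maximum is over unit vectors $u$ on $L_T$ and $w$ on $R_T$. If $P$ is a projector on either side of the cut, then
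\begin{equation}\label{eq:rank}
\|Pv\|^2\le\mu_T(v)\rank P .
\end{equation}
In the next theorem, $\Psi$ may be any unit vector shared by the $m+2$ parties.

\begin{theorem}[One-Shot Assisted Distillation]\label{thm:oneshot}
Let $M$ be a positive integer.
\begin{enumerate}
\item Suppose that an LOCC protocol turns $\Psi$ into $\Phi_M$ with fidelity $F>0$. Then there is a unit vector $\phi$ such that
\begin{equation}\label{eq:os-conv}
|\ip{\phi}{\Psi}|^2\ge F\qquad\text{and}\qquad\mu_T(\phi)\le\frac1{MF}\quad\text{for every cut }T .
\end{equation}
\item Let $\phi$ be a unit vector. Suppose that for every cut $T$ there is a vector $\phi^T$ with
\[
\|\phi^T\|\le1,\qquad\|\phi-\phi^T\|\le\delta,\qquad\mu_T(\phi^T)\le2^{-r}.
\]
Then some LOCC protocol turns $\Psi$ into $\Phi_M$ with a fidelity $F$ satisfying
\begin{equation}\label{eq:os-ach}
\sqrt F\ge|\ip{\phi}{\Psi}|-\sqrt\Delta,\qquad\text{where }\Delta=2^m\sqrt{M2^{-r}}+4\cdot3^m\delta .
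\end{equation}
\end{enumerate}
\end{theorem}

With $\delta=0$, the two parts show that the optimal $\log M$ at error $\eps$ is the largest value of $\min_T(-\log\mu_T(\phi))$ over unit vectors with $|\ip\phi\Psi|^2\ge1-\eps$, up to a change of $\eta$ in $\eps$ and an additive term $O(m+\log\frac1\eta+\log\frac1{1-\eps})$.

\begin{IEEEproof}[Proof of part 1]
Let $\Lambda$ be the protocol and put $O=\Lambda^\dagger(|\Phi_M\rangle\langle\Phi_M|)$. Then $0\le O\le I$ and $\langle\Psi|O|\Psi\rangle=F$, so $F\le\|O\Psi\|\le\sqrt F$. Take $\phi=O\Psi/\|O\Psi\|$. Its overlap with $\Psi$ is $F/\|O\Psi\|\ge\sqrt F$.

Let $z$ be a unit vector that is a product across the cut $T$. On this input the output of $\Lambda$ is separable, so $\langle z|O|z\rangle\le1/M$. By the Cauchy--Schwarz inequality, $|\langle z|O|\Psi\rangle|^2\le F/M$. Dividing by $\|O\Psi\|^2\ge F^2$ gives the bound on $\mu_T(\phi)$.
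\end{IEEEproof}

\begin{IEEEproof}[Proof of part 2]
{\em Measurements:} Give Alice the index $0$ and the helpers the indices $1,\dots,m$. Let $d_i$ be the dimension held by party $i$. Put $k_0=M$ and $k_i=1$ for $i\ge1$. By enlarging Alice's space we may assume $d_0\ge M$.

Let $W_i$ consist of the first $k_i$ rows of a Haar unitary of size $d_i$, independently over $i$. Party $i$ applies the instrument whose outcome is $W_i$ and whose Kraus operator, relative to this distribution, is $\sqrt{d_i/k_i}\,W_i$. We use only moments of degree at most two in $W_i\otimes\overline{W_i}$. By Carath\'eodory's theorem, the distribution can therefore be replaced by a finitely supported one. The outcomes $\omega=(W_0,\dots,W_m)$ are sent to Bob. Define
\[
\cR_i(X)=\frac{d_i}{k_i}W_iXW_i^\dagger,\qquad\cD_i(X)=\E\,\cR_i(X)=\frac{\tr X}{k_i}I,\qquad\Theta_i=\cR_i-\cD_i .
\]

{\em Two norm bounds:} Drop the index $i$ for the moment. We have $\Theta(I)=0$. For $d>1$ and $P=W^\dagger W$, unitary invariance gives $\E[P\otimes P]=\alpha I+\beta\,\mathrm{SWAP}$, and taking traces gives $\alpha=k(kd-1)/(d(d^2-1))$. Hence for traceless $X$,
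\[
\E\|\Theta(X)\|_2^2=\frac{d^2}{k^2}\,\alpha\,\|X\|_2^2=\frac{d^2-d/k}{d^2-1}\|X\|_2^2\le\|X\|_2^2 .
\]
So each $\Theta_i$ is a contraction from the Hilbert--Schmidt space into the space of square-integrable random matrices. A tensor product of contractions between Hilbert spaces is a contraction. Put $\Theta^T=\Theta_0\otimes\bigotimes_{i\in T}\Theta_i$. Its values are $M\times M$ matrices, so for Hermitian $X$ on $L_T$,
\begin{equation}\label{eq:two}
\E\|\Theta^T(X)\|_1\le\sqrt M\,\|X\|_2,\qquad\E\|\Theta^T(X)\|_1\le2^{|T|+1}\|X\|_1 .
\end{equation}
The second bound holds because $\Theta^T$ is a signed sum of $2^{|T|+1}$ completely positive maps, each of which preserves the trace on average.

{\em Analysis on the input $\phi$:} Let $\theta_\omega$ be the unnormalized vector left on $A'B$, and let $\sigma_\omega=(\cR_0\otimes\dots\otimes\cR_m)(\phi_{L_{[m]}})$ be its marginal on $A'$. Substituting $\cR_i=\cD_i+\Theta_i$ gives
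\[
\sigma_\omega=s_\omega\frac IM+\sum_{T\subseteq[m]}\Theta^T(\phi_{L_T}),
\]
where $s_\omega=(\cR_1\otimes\dots\otimes\cR_m)(\phi_{C_{[m]}})$ is nonnegative and has mean $1$. Let $X_T$ be the marginal of $\phi^T$ on $L_T$. Then $\|X_T\|_2^2\le2^{-r}$ and $\|\phi_{L_T}-X_T\|_1\le2\delta$. Apply the first bound in \eqref{eq:two} to $X_T$ and the second to $\phi_{L_T}-X_T$. Summing over $T$,
\begin{equation}\label{eq:dec}
\E\|\sigma_\omega-s_\omega I/M\|_1\le\Delta .
\end{equation}

{\em Bob's correction:} Two purifications of $\sigma_\omega$ differ by an isometry on the purifying system. So Bob has an isometry from $B$ into $B'$ and an ancilla that takes $\theta_\omega$ to $(\sqrt{M\sigma_\omega}\otimes I)\Phi_M\otimes|0\rangle$. He applies it and discards the ancilla. Since $(\sqrt x-\sqrt y)^2\le|x-y|$, the squared distance from this vector to $\sqrt{s_\omega}\,\Phi_M\otimes|0\rangle$ is at most $\|\sigma_\omega-s_\omega I/M\|_1$.

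Let $U$ be the isometric dilation of the whole protocol that keeps $\omega$ and the ancilla. By \eqref{eq:dec}, there is a unit vector $\zeta$ on these two registers with $\|U\phi-\Phi_M\otimes\zeta\|\le\sqrt\Delta$. Now run the same protocol on $\Psi$. Then
\[
\sqrt F\ge|\ip{\Phi_M\otimes\zeta}{U\Psi}|\ge|\ip{U\phi}{U\Psi}|-\sqrt\Delta=|\ip\phi\Psi|-\sqrt\Delta,
\]
which is \eqref{eq:os-ach}.
\end{IEEEproof}

\subsection{A Central Limit Theorem for the Minimum Cuts}
We need two facts about single cuts and one about pairs of minimum cuts.

By Schur--Weyl duality, $n$ copies of a $d$-dimensional space decompose as $\bigoplus_\lambda\mathcal Q_\lambda\otimes\mathcal P_\lambda$. The $\mathcal P_\lambda$ are inequivalent irreducible representations of the symmetric group, and $\sum_\lambda\dim\mathcal Q_\lambda\le(n+1)^{d^2}$; see \cite{Hay}. Let $h$ be the operator equal to $\log\dim\mathcal P_\lambda$ on the summand $\lambda$. We write $h_T$ for this operator on $n$ copies of $L_T$, and $h'_T$ for it on $n$ copies of $R_T$. Put $N_n=(n+1)^{D^2}$, where $D$ is the dimension of $ABC_1\cdots C_m$.

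\begin{lemma}[Single Cuts]\label{lem:sw}
The following hold for every cut $T$, and also with $h_T',K_T'$ in place of $h_T,K_T$.
\begin{enumerate}
\item The operator $h_T$ commutes with every permutation-invariant operator on the same systems, and the projector $\one\{h_T\le r\}$ has rank at most $N_n2^r$ on those systems.
\item If $\phi$ is a symmetric unit vector, then $\mu_T(\one\{h_T>r\}\phi)\le2^{-r}$.
\item In the state $\Psi$, the commuting observables $h_T$ and $K_T^{(n)}$ satisfy $K_T^{(n)}\ge h_T$ almost surely, and
\[
\Prob(K_T^{(n)}-h_T\ge x)\le N_n2^{-x}.
\]
\item There are $\eta,c>0$ and a neighborhood $\cU$ of $\psi$ in the unit sphere such that, for all large $n$, all $a\in\cU$ and all $T\notin\cM$,
\[
\big\|\one\{h_T\le n(S_*+\eta)\}\,a^{\otimes n}\big\|\le2^{-cn}.
\]
\end{enumerate}
\end{lemma}

\begin{lemma}[Pairs of Minimum Cuts]\label{lem:cuts}
Let $T,T'\in\cM$. Then $T\cap T'$ and $T\cup T'$ belong to $\cM$, and
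\begin{equation}\label{eq:mod}
\xi_T+\xi_{T'}=\xi_{T\cap T'}+\xi_{T\cup T'} .
\end{equation}
Moreover, $\xi_{T'}=(Y+Y')\psi$ for Hermitian operators $Y$ on $L_T$ and $Y'$ on $R_T$. The number $V_{T,T'}$ is real.
\end{lemma}

These lemmas are proved in Appendices~\ref{app:sw} and~\ref{app:cuts}. For $T\in\cM$ and $\bt\in\R^{\cM}$, define
\[
H_T=\frac{h_T-nS_*}{\sqrt n},\qquad\xi(\bt)=\sum_{T\in\cM}t_T\xi_T,\qquad
\chi_n(\bt)=\left(\frac{\psi+i\xi(\bt)/\sqrt n}{\sqrt{1+\|\xi(\bt)\|^2/n}}\right)^{\otimes n}.
\]
The vector $\chi_n(\bt)$ is a symmetric unit vector, and $\chi_n(\mathbf 0)=\Psi$. Let $\be_T$ denote the coordinate vectors of $\R^{\cM}$.

\begin{lemma}\label{lem:coh}
For fixed $\bt,\bt'\in\R^\cM$, $T\in\cM$ and $s\in\R$, as $n\to\infty$,
\begin{align}
&\ip{\chi_n(\bt)}{\chi_n(\bt')}\to\E\,e^{i(\bt'-\bt)\cdot\bZ},\label{eq:coh1}\\
&\big\|e^{isH_T}\chi_n(\bt)-\chi_n(\bt+s\be_T)\big\|\to0 .\label{eq:coh2}
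\end{align}
\end{lemma}

\begin{IEEEproof}
Write $\xi=\xi(\bt)$ and $\xi'=\xi(\bt')$. Both are orthogonal to $\psi$, so the inner product in \eqref{eq:coh1} tends to $\exp(\ip\xi{\xi'}-\|\xi\|^2/2-\|\xi'\|^2/2)$. Since $\bV$ is real, this equals $\exp(-\|\xi-\xi'\|^2/2)$, which is the stated Gaussian characteristic function.

For \eqref{eq:coh2}, Lemma~\ref{lem:cuts} gives $\xi(\bt)=G\psi$, where $G=Y+Y'$ with $Y$ Hermitian on $L_T$ and $Y'$ Hermitian on $R_T$. Put
\[
\bar K=K_T-S_*,\qquad U_n=e^{iG/\sqrt n},\qquad a_n(s)=U_ne^{is\bar K/\sqrt n}\psi,\qquad\zeta=\xi(\bt+s\be_T).
\]
Expanding the exponentials,
\[
a_n(s)=\psi+\frac{i\zeta}{\sqrt n}-\frac1{2n}\big(G^2+2sG\bar K+s^2\bar K^2\big)\psi+O(n^{-3/2}).
\]
The number $\langle\psi|G\bar K|\psi\rangle=\ip{\xi(\bt)}{\xi_T}$ is real. So the operator in parentheses has expectation $\|\zeta\|^2$ in $\psi$, and
\[
\ip{\psi+i\zeta/\sqrt n}{a_n(s)}=1+\frac{\|\zeta\|^2}{2n}+O(n^{-3/2}).
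\]
After normalizing the first vector, the inner product is $1+O(n^{-3/2})$. Its $n$-th power tends to $1$. Hence, for each fixed $s$,
\begin{equation}\label{eq:an}
\big\|a_n(s)^{\otimes n}-\chi_n(\bt+s\be_T)\big\|\to0 .
\end{equation}

The unitary $U_n$ is a product across the cut $T$, so $U_n^{\otimes n}$ commutes with $h_T$ by Lemma~\ref{lem:sw}(1). By Lemma~\ref{lem:sw}(3), $(K_T^{(n)}-h_T)/\sqrt n\to0$ in probability in the state $\Psi$. Writing $\approx$ for a difference whose norm tends to zero, and using \eqref{eq:an} at $0$ and at $s$, we obtain
\begin{align*}
e^{isH_T}\chi_n(\bt)&\approx e^{isH_T}U_n^{\otimes n}\Psi=U_n^{\otimes n}e^{isH_T}\Psi\\
&\approx U_n^{\otimes n}e^{is\bar K^{(n)}/\sqrt n}\Psi=a_n(s)^{\otimes n}\approx\chi_n(\bt+s\be_T).
\end{align*}
This proves \eqref{eq:coh2}.
\end{IEEEproof}

To a finite sum $g(\mathbf z)=\sum_jc_je^{i\bt_j\cdot\mathbf z}$, which we call a trigonometric polynomial, associate the symmetric vector
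\[
J_ng=\sum_jc_j\chi_n(\bt_j).
\]
The map $J_n$ is linear, and $J_n1=\Psi$. Write $\|g\|_\bZ^2=\E|g(\bZ)|^2$. By uniqueness of Fourier transforms, trigonometric polynomials are dense in $L^2$ of the law of $\bZ$.

\begin{lemma}[Central Limit Theorem]\label{lem:clt}
Let $g$ and $g'$ be trigonometric polynomials.
\begin{enumerate}
\item $\ip{J_ng}{J_ng'}\to\E\big[\overline{g(\bZ)}g'(\bZ)\big]$.
\item If $T\in\cM$ and $I\subseteq\R$ is closed, then
\[
\limsup_n\|\one\{H_T\in I\}J_ng\|^2\le\E\big[|g(\bZ)|^2\,\one\{Z_T\in I\}\big].
\]
\item If $T\notin\cM$, then $\|\one\{h_T\le n(S_*+\eta)\}J_ng\|\to0$, with $\eta$ as in Lemma~\ref{lem:sw}.
\end{enumerate}
\end{lemma}

\begin{IEEEproof}
Part 1 follows from \eqref{eq:coh1}. By \eqref{eq:coh2} and part 1,
\[
\langle J_ng|e^{isH_T}|J_ng\rangle\to\E\big[|g(\bZ)|^2e^{isZ_T}\big]\qquad\text{for all }s\in\R .
\]
The left side is the Fourier transform of the spectral measure of $H_T$ in the vector $J_ng$. L\'evy's continuity theorem and the portmanteau theorem give part 2. For part 3, each of the finitely many vectors $\chi_n(\bt_j)$ has the form $a^{\otimes n}$ with $a\in\cU$ once $n$ is large, so Lemma~\ref{lem:sw}(4) applies.
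\end{IEEEproof}

\subsection{Proof of the Dispersion Theorem (Theorem~\ref{thm:main})}

\subsubsection{Achievability}
Fix $b'>b$ and $\delta>0$. Let $p=\Prob(Z_{\min}>b')$; we may assume $p>0$. Choose a trigonometric polynomial $g$ with
\[
\|g\|_\bZ=1,\qquad\big\|g-p^{-1/2}\one\{Z_{\min}>b'\}\big\|_\bZ<\delta .
\]
Put $\phi=J_ng/\|J_ng\|$ and $r=nS_*+b'\sqrt n$. By Lemma~\ref{lem:clt}(1),
\[
|\ip\phi\Psi|\to|\E\,g(\bZ)|\ge\sqrt p-\delta .
\]
For each cut let $\phi^T=\one\{h_T>r\}\phi$. Then $\mu_T(\phi^T)\le2^{-r}$ by Lemma~\ref{lem:sw}(2).

We claim that $\|\phi-\phi^T\|\le\delta$ for all $T$ when $n$ is large. For $T\in\cM$, apply Lemma~\ref{lem:clt}(2) with $I=(-\infty,b']$, noting that $\one\{Z_{\min}>b'\}$ vanishes when $Z_T\in I$. For $T\notin\cM$, apply Lemma~\ref{lem:clt}(3).

Since $M_n2^{-r}\to0$, Theorem~\ref{thm:oneshot}(2) gives
\[
\liminf_n\sqrt{F^*(n,M_n)}\ge\sqrt p-\delta-\sqrt{4\cdot3^m\delta}.
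\]
Letting $\delta\downarrow0$ and then $b'\downarrow b$ proves part 1 of the theorem.

\subsubsection{Converse}
Suppose that, along a subsequence, there are $(n,M_n)$-protocols of fidelity at least $F>0$. Let $\phi$ be the vector supplied by Theorem~\ref{thm:oneshot}(1).

Fix $b'<b$ and $\delta>0$. Partition the event $\{Z_{\min}<b'\}$ into events $\mathcal B_T\subseteq\{Z_T<b'\}$, $T\in\cM$, each determined by $\bZ$. Choose trigonometric polynomials $g_T$ with $\|g_T-\one_{\mathcal B_T}\|_\bZ\le\delta$, and put $g_0=1-\sum_Tg_T$. Then
\[
\Psi=J_ng_0+\sum_{T\in\cM}J_ng_T,\qquad\|g_0\|_\bZ\le\sqrt{\Gamma(b')}+|\cM|\delta .
\]
Let $P_T=\one\{H_T<b'\}$. By \eqref{eq:rank}, \eqref{eq:os-conv} and Lemma~\ref{lem:sw}(1),
\[
\|P_T\phi\|^2\le\frac{N_n2^{(b'-b)\sqrt n}}{F}\to0 .
\]
By Lemma~\ref{lem:clt}(2) with $I=[b',\infty)$, we have $\limsup_n\|(1-P_T)J_ng_T\|\le\delta$. Therefore
\begin{align*}
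\sqrt F\le|\ip\phi\Psi|&\le\|J_ng_0\|+\sum_{T\in\cM}\Big(\|P_T\phi\|\,\|J_ng_T\|+\|(1-P_T)J_ng_T\|\Big)\\
&\le\sqrt{\Gamma(b')}+2|\cM|\delta+o(1).
\end{align*}
Letting $\delta\downarrow0$ and then $b'\uparrow b$ gives $F\le\Gamma(b)$. This proves part 2.

\subsubsection{The Expansion}
The following lemma is proved in Appendix~\ref{app:quant}.

\begin{lemma}\label{lem:quant}
For each $\eps\in(0,1)$ there is a $c>0$ such that, for all small $x>0$,
\[
\Gamma(b_\eps-x)\ge1-\eps+cx,\qquad\Gamma(b_\eps+x)\le1-\eps-cx .
\]
\end{lemma}

If $b<b_\eps$, the lemma gives $\Prob(Z_{\min}>b)>1-\eps$. By part 1, $M^*(n,\eps)\ge\lfloor2^{nS_*+b\sqrt n}\rfloor$ for all large $n$. If $b>b_\eps$, then $\Gamma(b)<1-\eps$. By part 2, $\log M^*(n,\eps)<nS_*+b\sqrt n$ for all large $n$. This proves \eqref{eq:main}.\hfill\IEEEQED

\subsection{Proof of the Logarithmic Remainder (Theorem~\ref{thm:log})}
By Lemma~\ref{lem:cuts} we can write $\cM=\{T_1,T_2\}$ with $T_1\subseteq T_2$, allowing $T_1=T_2$. The operators $K_1=K_{T_1}$ and $K_2=K'_{T_2}$ act on the disjoint systems $L_{T_1}$ and $R_{T_2}$. In the state $\Psi$, the commuting observables $(X_1,X_2)=(K_1^{(n)},K_2^{(n)})$ are therefore distributed as a sum of $n$ i.i.d.\ bounded random vectors. By \eqref{eq:swap}, each summand has mean $(S_*,S_*)$ and the covariance of $(Z_{T_1},Z_{T_2})$.

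Bentkus' theorem \cite{Ben} states the following. For a normalized sum of $n$ i.i.d.\ centered vectors in $\R^d$, with identity covariance and third absolute moment $\beta$, the probability of every convex set is within $400d^{1/4}\beta/\sqrt n$ of its standard Gaussian probability. As in \cite{TK}, we apply it inside the range of the covariance matrix, which contains the centered summands. With $\Gamma_n(r)=\Prob(X_1\ge r,\,X_2\ge r)$, this gives
\begin{equation}\label{eq:be}
\sup_{b\in\R}\big|\Gamma_n(nS_*+b\sqrt n)-\Gamma(b)\big|=O(n^{-1/2}).
\end{equation}

\subsubsection{Achievability}
A sharp projection onto $\{X_1,X_2\ge r\}$ could disturb the cuts outside $\cM$, so we use a smooth filter. Let $r=nS_*+b_\eps\sqrt n-C$, where the constant $C$ is chosen at the end.

Choose $t_0>0$ such that $e^{it_1K_1}e^{it_2K_2}\psi\in\cU$ whenever $|t_1|,|t_2|\le t_0$. Put
\[
w=\frac{\sqrt{8\ln n}}{t_0},\qquad\gamma=2w\sqrt{\ln n}=O(\log n),\qquad x_{\max}=n\max_j\|K_j\|_\infty .
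\]
Let $f$ be the indicator of $[r-\gamma,\,x_{\max}+\gamma]$ convolved with the density of $\mathcal N(0,w^2)$. Then $0\le f\le1$, and the Gaussian tail bound gives
\begin{equation}\label{eq:f}
f\ge1-2n^{-2}\ \text{ on }[r,x_{\max}],\qquad f\le n^{-2}\ \text{ on }(-\infty,r-2\gamma].
\end{equation}
Also $f(x)=\int\hat f(t)e^{itx}\,dt$ with $|\hat f(t)|\le O(n)\,e^{-w^2t^2/2}$. Hence
\begin{equation}\label{eq:fhat}
\int|\hat f|=O(n),\qquad\int_{|t|>t_0}|\hat f|=O(n^{-3}).
\end{equation}

Define the symmetric vector $v=f(X_1)f(X_2)\Psi$, and let $\phi=v/\|v\|$ and $q=\ip\Psi v$. By \eqref{eq:f}, $q\ge\Gamma_n(r)-4n^{-2}$. Since $q^2\le\|v\|^2\le q$, the norm $\|v\|$ is bounded away from zero and $|\ip\phi\Psi|^2\ge q$.

Put $r'=r-2\gamma-\log N_n-2\log n$, which is $r-O(\log n)$. We bound the weight of $v$ below $r'$ at each cut.

For the cut $T_1$, the contraction $f(X_2)$ commutes with $h_{T_1}$ and $X_1$. By \eqref{eq:f} and Lemma~\ref{lem:sw}(3),
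\[
\|\one\{h_{T_1}\le r'\}v\|^2\le\E\big[f(X_1)^2\,\one\{h_{T_1}\le r'\}\big]\le n^{-4}+N_n2^{-(r-2\gamma-r')}=O(n^{-2}).
\]
The same argument applies to $T_2$, with $h'_{T_2}$ in place of $h_{T_1}$.

For $T\notin\cM$, write
\[
v=\iint\hat f(t_1)\hat f(t_2)\big(e^{it_1K_1}e^{it_2K_2}\psi\big)^{\otimes n}\,dt_1\,dt_2 .
\]
Use Lemma~\ref{lem:sw}(4) on the square $|t_1|,|t_2|\le t_0$, and \eqref{eq:fhat} outside it. This gives
\[
\|\one\{h_T\le r'\}v\|\le O(n^2)2^{-cn}+O(n^{-2}).
\]

By Lemma~\ref{lem:sw}(2), the hypothesis of Theorem~\ref{thm:oneshot}(2) now holds with exponent $r'$ and $\delta=O(1/n)$. Take $M=\lfloor2^{r'}/n^2\rfloor$, so that $\Delta=O(1/n)$. By \eqref{eq:be} and Lemma~\ref{lem:quant}, the fidelity satisfies
\[
F\ge q-O(n^{-1/2})\ge1-\eps+\frac{cC-O(1)}{\sqrt n}.
\]
For large $n$, the constant in $O(1)$ does not depend on $C$. So a large enough $C$ gives $F\ge1-\eps$, while $\log M=nS_*+b_\eps\sqrt n-O(\log n)$.

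\subsubsection{Converse}
Take an $(n,M)$-protocol of fidelity at least $1-\eps$, and let $\phi$ be as in Theorem~\ref{thm:oneshot}(1). Put $r=\log M-\log n$. Let $P_1$ and $P_2$ project onto the eigenvectors of $\Psi_{L_{T_1}}$ and $\Psi_{R_{T_2}}$, respectively, whose eigenvalues exceed $2^{-r}$. They commute and have rank at most $2^r$. By \eqref{eq:rank}, $\|P_j\phi\|^2\le1/(n(1-\eps))$. From
\[
\Psi=(1-P_1)(1-P_2)\Psi+P_1\Psi+P_2(1-P_1)\Psi
\]
we obtain
\[
\sqrt{1-\eps}\le|\ip\phi\Psi|\le\sqrt{\Gamma_n(r)}+\frac2{\sqrt{n(1-\eps)}} .
\]
Thus $\Gamma_n(r)\ge1-\eps-O(n^{-1/2})$. By \eqref{eq:be}, Lemma~\ref{lem:quant} and the monotonicity of $\Gamma$, this forces $r\le nS_*+b_\eps\sqrt n+O(1)$. Hence $\log M\le nS_*+b_\eps\sqrt n+\log n+O(1)$.\hfill\IEEEQED

\appendices
\section{Proof of Lemma~\ref{lem:sw}}\label{app:sw}
By Schur's lemma, a permutation-invariant operator has the form $\bigoplus_\lambda\sigma_\lambda\otimes I_{\mathcal P_\lambda}$, so it commutes with $h$. The rank of $\one\{h\le r\}$ is at most $2^r\sum_\lambda\dim\mathcal Q_\lambda$. This proves part 1.

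If such an operator $\sigma$ is a state, then $\|\sigma_\lambda\|_\infty\dim\mathcal P_\lambda\le1$ for each $\lambda$, that is,
\begin{equation}\label{eq:dom}
\sigma\le2^{-h}.
\end{equation}
The marginals of a symmetric vector are permutation-invariant, so part 2 follows.

On its support, $\Psi_{L_T}$ equals $2^{-K_T^{(n)}}$. Hence \eqref{eq:dom} gives $K_T^{(n)}\ge h_T$ almost surely. Furthermore,
\[
\E\,2^{K_T^{(n)}-h_T}\le\tr2^{-h_T}=\sum_\lambda\dim\mathcal Q_\lambda\le N_n .
\]
Markov's inequality gives part 3.

For part 4, let $S_\alpha(\tau)=(1-\alpha)^{-1}\log\tr\tau^\alpha$ be the R\'enyi entropy. It tends to $S(\tau)$ as $\alpha\downarrow1$, and for fixed $\alpha$ it is continuous in $\tau$. So we can choose $\eta>0$, $\alpha>1$ and $\cU$ such that $S_\alpha(a_{L_T})\ge S_*+2\eta$ for all $a\in\cU$ and $T\notin\cM$. Let $P=\one\{h_T\le n(S_*+\eta)\}$. By H\"older's inequality and part 1,
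\[
\tr\big(Pa_{L_T}^{\otimes n}\big)\le(\rank P)^{1-1/\alpha}\|a_{L_T}\|_\alpha^n\le\big(N_n2^{-n\eta}\big)^{1-1/\alpha},
\]
which is exponentially small. All of these arguments apply equally to $R_T$.

\section{Proof of Lemma~\ref{lem:cuts}}\label{app:cuts}
Put $X=C_{T\setminus T'}$, $G=AC_{T\cap T'}$ and $W=C_{T'\setminus T}$. Strong subadditivity \cite{LR} gives
\[
2S_*=S(XG)+S(GW)\ge S(G)+S(XGW)\ge2S_* .
\]
So equality holds throughout, and $T\cap T'$ and $T\cup T'$ are minimum cuts.

By the characterization of equality due to Hayden, Jozsa, Petz and Winter \cite{HJPW}, the space of $G$ splits as $\bigoplus_jG_j^1\otimes G_j^2$ in such a way that
\[
\psi_{XGW}=\bigoplus_jq_j\,\rho^j_{XG_j^1}\otimes\tau^j_{G_j^2W},
\]
for probabilities $q_j$ and states $\rho^j,\tau^j$. On the support of the $j$-th summand,
\begin{align*}
K_{T\cup T'}&=-\log q_j-\log\rho^j_{XG_j^1}-\log\tau^j_{G_j^2W},&
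K_{T}&=-\log q_j-\log\rho^j_{XG_j^1}-\log\tau^j_{G_j^2},\\
K_{T\cap T'}&=-\log q_j-\log\rho^j_{G_j^1}-\log\tau^j_{G_j^2},&
K_{T'}&=-\log q_j-\log\rho^j_{G_j^1}-\log\tau^j_{G_j^2W}.
\end{align*}
Hence $K_T+K_{T'}-K_{T\cap T'}-K_{T\cup T'}$ annihilates the support of $\psi_{XGW}$, and therefore annihilates $\psi$. This is \eqref{eq:mod}.

By \eqref{eq:mod} and \eqref{eq:swap}, $\xi_{T'}=(Y+Y')\psi$ with
\[
Y=K_{T\cap T'}-K_T,\qquad Y'=K'_{T\cup T'}-S_* .
\]
The operator $Y$ acts on $L_T$, and $Y'$ acts on $R_{T\cup T'}$, which is part of $R_T$. With $\bar K=K_T-S_*$,
\[
\ip{\xi_{T'}}{\xi_T}=\tr\big(Y\bar K\psi_{L_T}\big)+\langle\psi|\bar K\otimes Y'|\psi\rangle .
\]
The first term is real because $\bar K$ commutes with $\psi_{L_T}$, which makes $\bar K\psi_{L_T}$ Hermitian. The second is the expectation of a Hermitian operator. So $V_{T,T'}$ is real.

\section{Proof of Lemma~\ref{lem:quant}}\label{app:quant}
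The function $\Gamma$ is nonincreasing and left-continuous, with limits $1$ at $-\infty$ and $0$ at $+\infty$. So $b_\eps$ is well defined. Write $\bZ=\mathbf{LG}$, where $\mathbf G$ is a standard Gaussian vector. The set $\{(\mathbf g,b):\min_T(\mathbf{Lg})_T\ge b\}$ is convex. By Pr\'ekopa's theorem that marginals of log-concave functions are log-concave \cite{Pre}, $\ln\Gamma$ is concave.

If $\Gamma(b_\eps)>1-\eps$, then $\Gamma$ jumps at $b_\eps$. A concave function is continuous in the interior of the set where it is finite, so $\Gamma$ vanishes to the right of $b_\eps$. Both inequalities then hold for small $x$.

Otherwise $\Gamma(b_\eps)=1-\eps$. Choose $b_0<b_\eps$ with $\Gamma(b_0)>1-\eps$, and let $-c'<0$ be the slope of the chord of $\ln\Gamma$ over $[b_0,b_\eps]$. By concavity, for $0<x\le b_\eps-b_0$,
\[
\Gamma(b_\eps-x)\ge(1-\eps)e^{c'x},\qquad\Gamma(b_\eps+x)\le(1-\eps)e^{-c'x}.
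\]
The lemma follows with $c=(1-\eps)c'/2$.

\end{document}
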